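\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thm-restate,hyperref,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\cX}{\mathcal{X}}

\title{Sharp bounds for approximate minimum cuts\\ in graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $\alpha$-approximate minimum cut in a connected hypergraph of rank $r$ is the unique minimum $(S,T)$-terminal cut for some sets $S$ and $T$ of size at most $\lfloor\max\{2,r-1\}\alpha\rfloor$. For graphs the bound is $\lfloor 2\alpha\rfloor$, and it is optimal for every $\alpha\ge1$ and $r\ge2$. We also determine the optimal exponent for the number of these cuts. For fixed $\alpha$ and $r$, an $n$-vertex hypergraph has $O(n^{\lfloor2\alpha\rfloor})$ cuts of value at most $\alpha$ times the minimum, and $O(n^{\lceil2\alpha\rceil-1})$ cuts of value strictly below this threshold. These bounds were known for graphs, while the best exponent known for hypergraphs was $2\alpha$.
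\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected hypergraph on $n$ vertices with positive costs $c:E\to\R_+$. Its \emph{rank} is the largest size of a hyperedge, so graphs have rank two. For $U\subseteq V$ we write $\comp U:=V\setminus U$, and we say that $U$ \emph{splits} a set $e$ if $e$ meets both $U$ and $\comp U$. Let $\delta(U)$ be the set of hyperedges split by $U$ and let $d(U):=\sum_{e\in\delta(U)}c(e)$. If $\emptyset\ne U\subsetneq V$, then $(U,\comp U)$ is a \emph{cut} of \emph{value} $d(U)$. The least value of a cut is denoted by $\lambda$, and for $\alpha\ge1$ a cut of value at most $\alpha\lambda$ is an \emph{$\alpha$-approximate minimum cut}. Given disjoint non-empty sets $S,T\subseteq V$, a cut $(U,\comp U)$ with $S\subseteq U\subseteq\comp T$ is an \emph{$(S,T)$-terminal cut}.

For graphs, the number of approximate minimum cuts is now well understood. Random contraction bounds it by $O(n^{2\alpha})$ \cite{KS96}, and tree packing by $O(n^{\lfloor2\alpha\rfloor})$ \cite{Kar00}. Henzinger and Williamson \cite{HW96} conjectured that only $O(n^{\lceil2\alpha\rceil-1})$ cuts have value strictly below $\alpha\lambda$, and Cong and Xu \cite{CX26} recently proved this. For hypergraphs of rank $r$, the best bound has been the $O(2^{\alpha r}n^{2\alpha})$ of Kogan and Krauthgamer \cite{KK15}, for which random contraction has been the only known method (see \cite{CCZ26}).

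Beideman, Chandrasekaran and Wang \cite{BCW23} found a structural explanation for the polynomial bound in graphs: each $\alpha$-approximate minimum cut is the unique minimum $(S,T)$-terminal cut for some $S$ and $T$ of size at most $\lfloor2\alpha\rfloor+1$. They showed that $2\alpha$ terminals can be necessary when $\alpha$ is an integer, and they asked for a deterministic proof of the Kogan--Krauthgamer bound. Our first result gives the exact number of terminals, for every $\alpha$ and every rank.

\begin{restatable}{theorem}{thmTerminals}\label{thm:terminals}
Let $G$ be a connected hypergraph of rank at most $r$ with positive costs, and let $(U,\comp U)$ be an $\alpha$-approximate minimum cut. Then $(U,\comp U)$ is the unique minimum $(S,T)$-terminal cut for some $S$ and $T$ with
\[
|S|,|T|\le\lfloor\max\{2,r-1\}\,\alpha\rfloor .
\]
In particular, $\lfloor2\alpha\rfloor$ terminals on each side suffice in a graph.
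\end{restatable}

The number of terminals has to grow with the rank. Our second result shows that the exponent in the number of cuts does not, even for strict thresholds.

\begin{restatable}{theorem}{thmCount}\label{thm:count}
Fix $r\ge2$ and $\alpha\ge1$. A connected $n$-vertex hypergraph of rank at most $r$ with positive costs has $O(n^{\lceil2\alpha\rceil-1})$ cuts of value strictly below $\alpha\lambda$, and $O(n^{\lfloor2\alpha\rfloor})$ cuts of value at most $\alpha\lambda$.
\end{restatable}

A hyperedge of size three can be replaced by a triangle with half its cost on each edge. So for $r\le3$, Theorem~\ref{thm:count} is due to Karger \cite{Kar00} and to Cong and Xu \cite{CX26}. For $r\ge4$ it improves the exponent of \cite{KK15} whenever $2\alpha$ is not an integer, and for strict thresholds it does so for every $\alpha>1$. For example, the number of cuts of value below $3\lambda/2$ is $O(n^2)$ rather than $O(n^3)$.

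\begin{remark}
Theorem~\ref{thm:terminals} is tight for all $\alpha\ge1$ and $r\ge2$. For graphs, let $p=\lfloor2\alpha\rfloor$ and take the union of $p$ paths $a\,u_i\,v_i\,b$ with unit costs. Here $\lambda=2$, and $U=\{a,u_1,\dots,u_p\}$ has $d(U)=p$. Moving one $u_i$ or one $v_i$ to the other side does not change the value. Hence $S$ must contain every $u_i$ and $T$ must contain every $v_i$.

For $r\ge3$, let $p=\lfloor(r-1)\alpha\rfloor$. Take vertices $t$ and $u_i$ for $i\in\Z_p$, and the $p$ unit-cost hyperedges $\{t,u_i,\dots,u_{i+r-2}\}$. Every hyperedge contains $t$ and every $u_i$ lies in $r-1$ hyperedges, so $\lambda=r-1$. The set $U=V-t$ has $d(U)=p$, and $d(U-u_i)\le p$ for all $i$. Hence $S$ must be all of $U$.
\end{remark}

\begin{remark}
The exponents in Theorem~\ref{thm:count} are optimal (the first one for $\alpha>1$), by the example of \cite{HW96}. Two vertices joined by $p\ge2$ internally disjoint unit-cost paths of equal length form a graph with $\lambda=2$ and $\Omega(n^p)$ cuts of value $p$.
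\end{remark}

\begin{remark}
For fixed $\alpha$ and $r$, all $\alpha$-approximate minimum cuts can be listed deterministically with $O(n^{\lfloor2\alpha\rfloor+1})$ minimum terminal cut computations, each of which is a maximum flow problem \cite{Law73}. This follows from Theorem~\ref{thm:count} by the branching method of \cite{VY92}. Order the vertices as $v_1,\dots,v_n$. For each $j\ge2$, start from $S=\{v_j\}$ and $T=\{v_1,\dots,v_{j-1}\}$, and branch on the sides of the remaining vertices in turn. Abandon a branch as soon as its minimum $(S,T)$-terminal cut exceeds $\alpha\lambda$. This takes $O(n)$ computations per cut found.
\end{remark}

The proof of Theorem~\ref{thm:terminals} keeps the outline of \cite{BCW23}: take a minimal set of terminals, uncross the cuts that witness its minimality, and then combine the two sides. The uncrossing lemma used there, from \cite{KYN07}, sets one terminal aside, which costs the additive one. We use Lemma~\ref{lem:uncrossing} instead. It extends the submodular triple inequality (see \cite{GR95}) to any number of sets and to hypergraphs. For graphs, our use of it parallels repeated application of the terminal cut inequality known as monogamy of mutual information \cite{HHM13}.

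The proof of Theorem~\ref{thm:count} has two parts. Replacing hyperedges by fixed graphs distorts cut values by a factor that grows with $r$, and this factor would enter the exponent. We first prove a hypergraph version of Karger's tree packing argument \cite{Kar00} in which the rank affects only the success probability. The construction uses the sparsity of extreme points \cite{CFN85,Jai01} and was suggested by the iterated rounding of \cite{HKZ24}. We then handle the cuts that cross the tree the largest allowed number of times. For these we adapt the block recursion of Marcus and Tardos \cite{MT04} and Klazar and Marcus \cite{KM07} from matrices to rooted trees. Cong and Xu \cite{CX26} also analyze chains and antichains of subtrees, after a reduction by splitting off in graphs. We use neither splitting off nor their theorem.

\subsection{Preliminaries}

We assume that every hyperedge has at least two vertices, and we write $[p]:=\{1,\dots,p\}$. The function $d$ is symmetric and submodular, and both properties hold for the contribution of each single hyperedge. We need the fractional form of the tree packing theorem of Nash-Williams and Tutte.

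\begin{lemma}[\cite{NW61,Tut61}; see also \cite{CQX20}]\label{lem:packing}
Let $y$ be non-negative edge weights on a multigraph. Suppose that for all $j\ge2$, every partition of the vertices into $j$ non-empty parts is crossed by edges of total weight at least $j-1$. Then there is a random spanning tree that contains each edge $f$ with probability at most $y_f$.
\end{lemma}

Next is our uncrossing inequality. For $p=s=3$ it is the submodular triple inequality.

\begin{lemma}\label{lem:uncrossing}
Let $G$ have rank at most $s$, where $s\ge3$, and let $A_1,\dots,A_p\subseteq V$. Define the \emph{level} of a vertex to be the number of sets $A_i$ containing it. Let $Y_i$ be the set of vertices of level one in $A_i$, and let $W_h$ be the set of vertices of level at least $h$. Then
\[
\sum_{i=1}^p d(Y_i)+\sum_{h=s}^p d(W_h)\le\sum_{i=1}^p d(A_i).
\]
\end{lemma}

\begin{proof}
Fix a hyperedge $e$. Let $n_Y$, $n_W$ and $n_A$ count the sets $Y_i$, the sets $W_h$ with $h\ge s$, and the sets $A_i$ that split $e$. It suffices to show $n_Y+n_W\le n_A$. Let $\ell$ and $m$ be the largest and smallest levels in $e$. Then $n_W\le\ell-m\le n_A$, which settles the case $n_Y=0$.

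Suppose $n_Y=1$, and let $Y_i$ split $e$. Some two vertices of $e$ lie in different collections of sets, so $n_A\ge1$, and we are done if $n_W=0$. Otherwise $\ell\ge s$ and $m\le1$, so $n_Y+n_W=\ell-s+2\le\ell-1\le n_A$.

Suppose $n_Y\ge2$. Then no $A_i$ contains $e$, so every $A_i$ that meets $e$ splits it. Hence $n_A\ge\max\{n_Y,\ell\}$, and we are done if $n_W=0$. Otherwise $e$ has a vertex of level $\ell\ge s$, which lies in none of the disjoint sets $Y_i$. Thus $n_Y\le s-1$ and $n_Y+n_W\le(s-1)+(\ell-s+1)\le n_A$.
\end{proof}

\section{Proof of Theorem \ref{thm:terminals}}

Throughout this section, $G$, $U$, $r$ and $\alpha$ are as in Theorem~\ref{thm:terminals}, and $s:=\max\{3,r\}$. We begin with one side of the cut.

\begin{theorem}\label{thm:oneside}
There is a set $S\subseteq U$ with $|S|\le\lfloor(s-1)\alpha\rfloor$ such that $(U,\comp U)$ is the unique minimum $(S,\comp U)$-terminal cut.
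\end{theorem}

\begin{proof}
Let $S=\{u_1,\dots,u_p\}$ be an inclusion-wise minimal non-empty subset of $U$ for which $(U,\comp U)$ is the unique minimum $(S,\comp U)$-terminal cut. Such a set exists because $U$ itself has this property. If $p\le s-1$ we are done, so assume $p\ge s$.

By minimality, for each $i\in[p]$ there is an $(S-u_i,\comp U)$-terminal cut $(\comp{A_i},A_i)$ other than $(U,\comp U)$ with $d(A_i)\le d(U)$. By the choice of $S$ it is not an $(S,\comp U)$-terminal cut. Therefore $A_i\cap S=\{u_i\}$ and $\comp U\subseteq A_i$.

Apply Lemma~\ref{lem:uncrossing} to $A_1,\dots,A_p$. The vertices of $S$ have level one and those of $\comp U$ have level $p$. Each $Y_i$ contains $u_i$ and avoids $\comp U$, so $d(Y_i)\ge\lambda$. For $s\le h\le p$, the pair $(\comp{W_h},W_h)$ is an $(S,\comp U)$-terminal cut, so $d(W_h)\ge d(U)$. The lemma gives
\[
p\lambda+(p-s+1)\,d(U)\le p\,d(U).
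\]
Hence $p\lambda\le(s-1)\,d(U)\le(s-1)\alpha\lambda$, and $\lambda>0$ since $G$ is connected.
\end{proof}

Exchanging the two sides gives the following.

\begin{corollary}\label{cor:otherside}
There is a set $T\subseteq\comp U$ with $|T|\le\lfloor(s-1)\alpha\rfloor$ such that $(U,\comp U)$ is the unique minimum $(U,T)$-terminal cut.
\end{corollary}

The two statements are combined as in \cite{BCW23}.

\thmTerminals*
\begin{proof}
Take $S$ from Theorem~\ref{thm:oneside} and $T$ from Corollary~\ref{cor:otherside}. Let $(X,\comp X)$ be an $(S,T)$-terminal cut with $X\ne U$. The set $X\cap U$ defines an $(S,\comp U)$-terminal cut and $X\cup U$ defines a $(U,T)$-terminal cut. Both therefore have value at least $d(U)$. At least one of them differs from $U$, and so has value greater than $d(U)$. By submodularity, $d(X)+d(U)\ge d(X\cap U)+d(X\cup U)>2d(U)$. Thus $d(X)>d(U)$.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

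In this section $G$ has rank at most $r$ and its costs are scaled so that $\lambda=2$. We fix a vertex $t$ and represent each cut by its side not containing $t$. Theorem~\ref{thm:count} will follow from the next statement.

\begin{theorem}\label{thm:integer}
For each integer $k\ge2$, the number $N_k$ of cuts of value less than $k$ is $O(n^{k-1})$, where the constant depends only on $k$ and $r$.
\end{theorem}

Section~\ref{sec:trees} encodes a constant fraction of these cuts by at most $k$ vertices of a rooted tree. Section~\ref{sec:tuples} shows that a large family of $k$-tuples in a rooted tree contains one of two configurations. Section~\ref{sec:exclude} rules out both.

\subsection{Trees with few crossings}\label{sec:trees}

The edges of the tree in the following lemma are arbitrary pairs of vertices.

\begin{lemma}\label{lem:tree}
For each integer $k\ge1$ there are $\gamma=\gamma(k,r)>0$ and a random tree $H$ on $V$ with the following property. For every cut $(U,\comp U)$ with $d(U)\le k$, the probability that $U$ splits at most $k$ edges of $H$ is at least $\gamma$.
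\end{lemma}

\begin{proof}
Let $\eta:=1/(r(2k+1))$ and $\theta:=1-r\eta=2k/(2k+1)$. We maintain a forest $F$ on $V$, weights $w\ge0$ on the hyperedges, and weights $y\ge0$ on pairs of vertices. For $X\subseteq V$, let $w(X)$ and $y(X)$ be the total weights of the hyperedges and of the pairs split by $X$. Call $X$ \emph{closed} if it is a non-empty proper subset of $V$ and a union of components of $F$. The invariant is
\begin{equation}\label{eq:inv}
w(X)+y(X)\ge2\qquad\text{for every closed }X.
\end{equation}

To \emph{convert} a hyperedge $e$, choose a uniformly random ordering $v_1,\dots,v_\ell$ of $e$. Add $w_e/2$ to the weight of each of $v_1v_2,\dots,v_{\ell-1}v_\ell,v_\ell v_1$, and set $w_e:=0$. (If $\ell=2$, the same pair receives both increments.) A set that splits $e$ splits at least two edges of this cycle, so conversion preserves \eqref{eq:inv}.

Start with $F$ edgeless, $w=c$ and $y=0$, and convert every $e$ with $w_e\ge\eta$. While $F$ has $m\ge2$ components, perform the following round.
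\begin{enumerate}
\item Let $\Pi$ be the polytope of all $z\in[0,\eta]^E$ that vanish outside the support of $w$ and satisfy $z(X)+y(X)\ge2$ for every closed $X$. Then $w\in\Pi$. Replace $w$ by a random vertex of $\Pi$ whose expectation is $w$.
\item Convert every $e$ with $w_e=\eta$.
\item For a set $Z$ of components of $F$, let $y[Z]$ be the weight of the pairs that join distinct members of $Z$. Choose an inclusion-wise minimal $Z$ with $|Z|\ge2$ and $y[Z]\ge\theta(|Z|-1)$. Add to $F$ a random set of these pairs that forms a spanning tree on $Z$ and contains each pair $f$ with probability at most $y_f/\theta$. Then set $y_f:=0$ for all pairs $f$ joining distinct members of $Z$.
\end{enumerate}
Each step preserves \eqref{eq:inv}. In Step 3 this is because the sets that remain closed split none of the pairs whose weight is removed. We have to check that Step 3 is possible.

\begin{claim}\label{claim:sparse}
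A vertex $z$ of $\Pi$ has at most $2m$ coordinates in the open interval $(0,\eta)$.
\end{claim}

\begin{proof}
This is the usual uncrossing argument \cite{CFN85,Jai01}. Let $E'$ be the set of these coordinates, and let $\chi_X\in\R^{E'}$ be the indicator vector of $\delta(X)\cap E'$. Call a closed set $X$ \emph{tight} if $t\notin X$ and $z(X)+y(X)=2$. Since $z$ is a vertex, the vectors $\chi_X$ of the tight sets span $\R^{E'}$. If tight sets $X$ and $Y$ intersect, then submodularity shows that $X\cap Y$ and $X\cup Y$ are tight. It also shows that each hyperedge with $z_e>0$ satisfies the submodular inequality with equality, so $\chi_X+\chi_Y=\chi_{X\cap Y}+\chi_{X\cup Y}$.

Say that two sets \emph{overlap} if they intersect and neither contains the other. Let $\mathcal L$ be a maximal laminar family of tight sets. Suppose that some tight $X$ has $\chi_X$ outside the span of $\{\chi_Y:Y\in\mathcal L\}$, and choose such an $X$ that overlaps the fewest members of $\mathcal L$. By maximality it overlaps some $Y\in\mathcal L$. Both $X\cap Y$ and $X\cup Y$ overlap fewer members than $X$, so their vectors lie in the span. Then so does $\chi_X$, a contradiction. Hence $|E'|\le|\mathcal L|\le2m$.
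\end{proof}

After Step 2, at most $2m$ hyperedges have positive weight, and each has weight below $\eta$. Let $Z_0$ be the set of all $m$ components. Summing \eqref{eq:inv} over them gives $2y[Z_0]+2mr\eta\ge2m$, that is, $y[Z_0]\ge\theta m$. So $Z$ exists. By minimality, $y[Z']\le\theta(|Z'|-1)$ for every non-empty $Z'\subsetneq Z$. A partition of $Z$ into $j\ge2$ parts is therefore crossed by weight at least $\theta(|Z|-1)-\theta(|Z|-j)=\theta(j-1)$, and Lemma~\ref{lem:packing} provides the random tree. The process ends after at most $n-1$ rounds with a tree $H$. We fix, as functions of the history, the set $Z$ and the finitely supported distributions used in Steps 1 and 3.

Now fix $U$ with $d(U)\le k$. Define the \emph{guided} process in the same way, with one change: when a hyperedge $e\in\delta(U)$ is converted, its ordering is uniform among those that list $e\cap U$ first. Such a conversion moves exactly $w_e$ from $w(U)$ to $y(U)$. Converting a hyperedge outside $\delta(U)$ changes neither quantity. Let $J_1$ be the current number of edges of $F$ split by $U$, and let $J_2$ be the number of hyperedges of $\delta(U)$ converted so far. In the guided process, no step increases the conditional expectation of either of
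\[
w(U)+y(U)+\theta J_1\qquad\text{and}\qquad w(U)+\eta J_2 .
\]
Both start at $d(U)\le k$. At the end we thus have $\mathbb E[J_1]\le k/\theta=k+\frac12$ and $\mathbb E[J_2]\le k/\eta$. Put $M:=4k(k+1)/\eta$. By Markov's inequality, the guided process ends with $J_1\le k$ and $J_2\le M$ with probability at least
\[
1-\frac{2k+1}{2k+2}-\frac1{4k+4}=\frac1{4k+4}.
\]
A uniformly random ordering of $e$ lists $e\cap U$ first with probability at least $2^{-r}$. So each guided run with $J_2\le M$ is also a run of the original process, where its probability is at least $2^{-rM}$ times as large. The lemma follows with $\gamma:=2^{-rM}/(4k+4)$.
\end{proof}

\subsection{Tuples in a rooted forest}\label{sec:tuples}

In a rooted forest, every vertex counts as its own ancestor and descendant. We write $u\prec v$ if $u$ is an ancestor of $v$ and $u\ne v$. Distinct vertices $u,v$ are in one of three \emph{relations}: $u\prec v$, $v\prec u$, or incomparable. A \emph{chain} is a set of pairwise comparable vertices. Two sets $A$ and $B$ are \emph{homogeneous} if they are disjoint and all pairs in $A\times B$ are in the same relation.

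Let $\cX$ be a family of $k$-tuples of vertices, each with distinct entries.
\begin{itemize}
\item An \emph{$L$-grid} in $\cX$ consists of vertex sets $I_{j,a}$, for $j\in[k]$ and $a\in[L]$, with two properties. First, $u\prec v$ whenever $u\in I_{j,a}$, $v\in I_{j,b}$ and $a<b$. Second, every product $I_{1,a_1}\times\dots\times I_{k,a_k}$ contains a member of $\cX$.
\item A \emph{$D$-broom} in $\cX$ consists of tuples $x^1,\dots,x^D\in\cX$ and a position $j$ with three properties. First, $x^1_j,\dots,x^D_j$ are pairwise incomparable. Second, $K_l:=\{x^i_l:i\in[D]\}$ is a chain for each $l\ne j$. Third, these $k-1$ chains and the $D$ singletons $\{x^i_j\}$ are pairwise homogeneous.
\end{itemize}
For example, $D$ tuples form a broom if they agree outside position $j$ and their $j$th entries are pairwise incomparable.

\begin{lemma}\label{lem:tuples}
For all $k\ge1$ and $D,L\ge2$ there is a constant $C_k=C_k(D,L)$ with the following property. If a family $\cX$ of $k$-tuples with distinct entries in an $n$-vertex rooted forest has no $L$-grid and no $D$-broom, then $|\cX|\le C_kn^{k-1}$.
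\end{lemma}

\begin{proof}
We use induction on $k$, and for fixed $k$ induction on $n$. If $k=1$, then $\cX$ has no chain of size $L$ and no antichain of size $D$, so $|\cX|\le DL$. Let $k\ge2$ and put $b:=6L^k$.

Call a vertex \emph{high} if it has at least $b$ descendants, and \emph{low} otherwise. The high vertices form a subforest that is closed under taking ancestors and has at most $n/b$ leaves. Join each high vertex that has exactly one high child to that child. This partitions the high vertices into at most $2n/b$ paths. Cut these paths into at most $3n/b$ subpaths with at most $b$ vertices each, called \emph{blocks}. Only the last vertex of a block can have a high child outside the block, so any two blocks are homogeneous. Contracting the blocks gives a rooted forest on at most $3n/b$ vertices with the same relations.

We first discard two kinds of tuples. The low vertices are partitioned into maximal subtrees with fewer than $b$ vertices each, and vertices of different such subtrees are incomparable. Once all entries but the $j$th are fixed, the low $j$th entries lie in fewer than $D$ of these subtrees, since there is no broom. Hence at most $kDb\,n^{k-1}$ tuples have a low entry. Also, at most $k^2b\,n^{k-1}$ tuples have two entries in the same block.

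Each remaining tuple lies in a \emph{cell}, that is, a product of $k$ distinct blocks. Let $\cX'$ be the family of cells that contain a member of $\cX$, viewed as $k$-tuples in the contracted forest. Blocks are pairwise homogeneous chains, so a grid or a broom in $\cX'$ would give one in $\cX$. For a grid, replace each set of blocks by its union. For a broom, choose one member of $\cX$ in each cell. Hence $|\cX'|\le C_k(3n/b)^{k-1}$ by induction on $n$.

Call a cell \emph{wide} if, in some position $j$, the members of $\cX$ in it take at least $L$ different values. A cell that is not wide contains at most $L^k$ members. To count the wide cells, fix a position $j$, a block $B$, and vertices $z_1\prec\dots\prec z_L$ of $B$. For each position $l\ne j$, also fix one of the three relations. There are at most $kn\,b^L3^{k-1}$ choices. Consider the cells whose $j$th block is $B$, whose other blocks are in the chosen relations to $B$, and in which each $z_a$ is the $j$th entry of some member of $\cX$. Deleting position $j$ from these cells gives a family $\cX''$ of $(k-1)$-tuples of blocks.

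An $L$-grid in $\cX''$ would extend to one in $\cX$ by taking $I_{j,a}=\{z_a\}$. A $D$-broom in $\cX''$ would extend to one in $\cX'$ by adding the chain $\{B\}$, which is homogeneous with the other chains because the relations were fixed. So $|\cX''|\le C_{k-1}n^{k-2}$ by induction on $k$. Each wide cell contains at most $b^k$ members. Altogether,
\[
|\cX|\le C'n^{k-1}+L^kC_k(3n/b)^{k-1}\le(C'+C_k/2)\,n^{k-1},
\]
where $C':=kDb+k^2b+k\,3^{k-1}b^{L+k}C_{k-1}$. Taking $C_k:=2C'$ completes the proof.
\end{proof}

\subsection{Excluding grids and brooms}\label{sec:exclude}

Let $k\ge3$, and let $H$ be a tree on $V$ rooted at $t$. Write $P(v)$ for the set of descendants of $v$. For a $k$-tuple $x$ of distinct vertices other than $t$, let
\[
U(x):=P(x_1)\,\triangle\,\cdots\,\triangle\,P(x_k).
\]
Thus $v\in U(x)$ if and only if an odd number of the entries of $x$ are ancestors of $v$. The set $U(x)$ is the unique subset of $V-t$ that splits exactly the $k$ tree edges joining $x_1,\dots,x_k$ to their parents. In the next two lemmas, $\cX$ is a family of such tuples with $d(U(x))<k$ for all $x\in\cX$.

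\begin{lemma}\label{lem:nogrid}
The family $\cX$ has no $L$-grid for $L:=2^{k-1}(kr+1)-1$.
\end{lemma}

\begin{proof}
Suppose that it has one, and put $q:=kr$. We first pass to a $q$-grid in which the sets $I_j:=\bigcup_aI_{j,a}$ are pairwise homogeneous. Treat each pair of positions $j\ne l$ in turn. Choose $u$ in the middle set of position $j$ and $v$ in the middle set of position $l$. If $u$ is an ancestor of $v$, keep the sets before the middle in position $j$ and those after the middle in position $l$. Proceed symmetrically if $v\prec u$. If $u$ and $v$ are incomparable, keep the sets after the middle in both positions. In each case $I_j$ and $I_l$ become homogeneous. Each position is treated $k-1$ times, and each time $2m+1$ sets become $m$ sets, so $q$ sets remain.

Next we choose $q$ cuts, indexed by $\Z_q$. Call $j$ \emph{even} or \emph{odd} according to the parity of the number of $l\ne j$ for which $I_l$ consists of ancestors of $I_j$. For $a\in[q]$, define $\pi_j(jr+a):=a$ if $j$ is even and $\pi_j(jr+a):=q+1-a$ if $j$ is odd. For each $i\in\Z_q$, choose $x^i\in\cX$ in $I_{1,\pi_1(i)}\times\dots\times I_{k,\pi_k(i)}$, and let $U_i:=U(x^i)$. The \emph{signature} of a vertex $v$ is $\sigma(v):=\{i:v\in U_i\}$. If $\pi_j(i)=b$, then the signature of $x^i_j$ is $\{i':\pi_j(i')\le b\}$ for even $j$, and is the complement of this set for odd $j$. In both cases, every arc
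\[
\Sigma_{j,a}:=\{jr+1,\dots,jr+a\}\subseteq\Z_q\qquad(j\in[k],\ a\in[q-1])
\]
occurs as a signature. These arcs are all distinct. Let $Y_{j,a}$ be the set of vertices with signature $\Sigma_{j,a}$, and let $Y_j:=\bigcup_{a\in[q-1]}Y_{j,a}$. This gives $kq$ non-empty sets, none of which contains $t$.

\begin{claim}\label{claim:charge}
If a hyperedge $e$ is split by $h$ of the sets $U_i$ and by $g$ of the sets $Y_{j,a}$ and $Y_j$, then $g\le2h$.
\end{claim}

\begin{proof}
Note that $h=\bigl|\bigcup_{v\in e}\sigma(v)\setminus\bigcap_{v\in e}\sigma(v)\bigr|$. If $h=0$, then $g=0$. Let $n_j$ be the number of $a$ for which $e$ meets $Y_{j,a}$. Then
\begin{equation}\label{eq:g}
g\le\sum_{j:\,n_j>0}(n_j+1)\le2\sum_jn_j\le2r .
\end{equation}
So we may assume that $1\le h<r$ and that some $n_j$ is positive.

Suppose that exactly one $n_j$ is positive. The arcs $\Sigma_{j,a}$ are nested, so $n_j\le h+1$ and $g\le h+2$. This suffices if $h\ge2$. If $h=1$, then exactly two signatures occur on $e$. Either $n_j=1$, or else $n_j=2$ and $Y_j$ does not split $e$. In both cases $g\le2$.

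Now suppose that at least two of the $n_j$ are positive. Let $\Sigma_{j,a}$ occur on $e$, and let $\Sigma_{l,b}$ be an arc on $e$ with $l\ne j$. They differ in at most $h<r$ elements. We claim that $a<r$ or $a>q-r$. Otherwise, on the window $jr-r+1,\dots,jr+r$, the arc $\Sigma_{j,a}$ consists of exactly the last $r$ elements. The only non-member of $\Sigma_{l,b}$ that is followed by a member is $lr$, so $\Sigma_{l,b}$ meets the window in an initial segment. The two arcs would then differ in at least $r$ elements.

Since $q\ge3r$, arcs of size below $r$ and arcs of size above $q-r$ cannot both occur on $e$. If all arcs on $e$ have size below $r$, then those with different $j$ are disjoint. The signatures on $e$ then have empty intersection, and their union has at least $\sum_jn_j$ elements. Thus $h\ge\sum_jn_j$. If all arcs on $e$ have size above $q-r$, the same argument applies to their complements. Now \eqref{eq:g} gives $g\le2h$.
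\end{proof}

Each of the $kq$ sets has value at least $\lambda=2$. Summing Claim~\ref{claim:charge} over the hyperedges, weighted by their costs, gives $2kq\le2\sum_id(U_i)<2kq$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nobroom}
If $\cX$ has a $D$-broom for $D:=20rk^2$, then $d(U(x)\triangle P(x_j))<k-1$ for some $x\in\cX$ and $j\in[k]$.
\end{lemma}

\begin{proof}
Let $x^1,\dots,x^D$ be a broom with position $j$ and chains $K_l$ for $l\ne j$. Put $U_i:=U(x^i)$, $P_i:=P(x^i_j)$ and $R_i:=U_i\triangle P_i$. The sets $P_i$ are pairwise disjoint. Let $\beta_i$ be the cost of the hyperedges of $\delta(R_i)$ that meet $P_i$. The set $U_i$ splits every hyperedge of $\delta(R_i)$ that avoids $P_i$, and also every hyperedge of $\delta(P_i)\setminus\delta(R_i)$. Hence
\[
k>d(U_i)\ge(d(R_i)-\beta_i)+(d(P_i)-\beta_i)\ge d(R_i)+2-2\beta_i .
\]
It therefore suffices to find $i$ with $\beta_i\le1/2$.

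For each $l\ne j$, order $[D]$ by the depth of $x^i_l$, breaking ties arbitrarily. A \emph{segment} is an initial or final segment of one of these $k-1$ orders, possibly empty. Say that a vertex $v$ \emph{divides} $K_l$ if some but not all members of $K_l$ are ancestors of $v$. A vertex divides at most one chain. Indeed, suppose that $a\in K_l$ and $a'\in K_{l'}$ are ancestors of $v$, where $l\ne l'$, and say $a\prec a'$. Then by homogeneity all members of $K_l$ are ancestors of $v$. It follows that $\tau(v):=\{i:v\in R_i\}$ and its complement are segments, and that $\tau(v)\in\{\emptyset,[D]\}$ if $v$ divides no chain.

Let $h:=5rk$, so that $D=4kh$. Call $i$ \emph{central} if $P_i$ meets no $K_l$ and $i$ is not among the first $h$ or the last $h$ indices of any of the orders. Each chain meets at most one of the sets $P_i$, so at most $(k-1)(2h+1)\le D/2$ indices are not central.

Let $i$ be central and let $u\in P_i$. An ancestor of $u$ in $K_l$ lies outside $P_i$, so it is an ancestor of $x^i_j$. By homogeneity, so is every member of $K_l$. Hence $u$ divides no chain and $\tau(u)\in\{\emptyset,[D]\}$. Now let $e\in\delta(R_i)$ contain $u$, and choose $v\in e$ such that $R_i$ splits $\{u,v\}$. The set of all $i'$ for which $R_{i'}$ splits $\{u,v\}$ is $\tau(v)$ or its complement. It is a segment containing $i$, so it has more than $h$ elements. Moreover, $R_{i'}$ and $U_{i'}$ agree on $e$ unless $e$ meets $P_{i'}$, which happens for at most $r$ indices $i'$. So $e$ is split by at least $h-r\ge4rk$ of the sets $U_{i'}$.

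Since $\sum_{i'}d(U_{i'})<kD$, the hyperedges with this last property have total cost below $D/(4r)$. Each of them meets at most $r$ of the sets $P_i$. Thus the sum of $\beta_i$ over the central indices is below $D/4$. There are at least $D/2$ central indices, so one of them has $\beta_i<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
We use induction on $k$. Since $\lambda=2$, we have $N_2=0$. Let $k\ge3$. By Lemma~\ref{lem:tree} and averaging, there is a tree $H$ such that at least $\gamma N_k$ of the cuts of value below $k$ split at most $k$ edges of $H$. A cut is determined by the tree edges that it splits, so at most $n^{k-1}$ of these cuts split fewer than $k$ edges. Write each of the others as $U(x)$ for one $k$-tuple $x$.

Discard $x$ if $d(U(x)\triangle P(x_j))<k-1$ for some $j$. The set $U(x)\triangle P(x_j)$ is a non-empty subset of $V-t$, and together with $x_j$ it determines $U(x)$. So at most $nN_{k-1}$ tuples are discarded. By Lemmas~\ref{lem:nogrid} and~\ref{lem:nobroom}, the remaining family has no $L$-grid and no $D$-broom, where $L$ and $D$ depend only on $k$ and $r$. Lemma~\ref{lem:tuples} now gives
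\[
\gamma N_k\le n^{k-1}+nN_{k-1}+C_k(D,L)\,n^{k-1}=O(n^{k-1}).\qedhere
\]
\end{proof}

\thmCount*
\begin{proof}
Scale the costs so that $\lambda=2$. Apply Theorem~\ref{thm:integer} with $k=\lceil2\alpha\rceil$ for the first bound and with $k=\lfloor2\alpha\rfloor+1$ for the second.
\end{proof}

\section{An Open Problem}

For fixed $\alpha$ and $r$, Theorem~\ref{thm:count} implies the bound of Kogan and Krauthgamer \cite{KK15} by a tree packing argument, and it leads to deterministic enumeration. In this range it answers the question of \cite{BCW23}, with the optimal exponent. It does not recover their dependence on the rank: for fixed $\alpha$, our proof gives a constant of $2^{O(r^2)}$ in place of $2^{\alpha r}$. We leave open whether the number of cuts of value below $\alpha\lambda$ is always at most $2^{O(\alpha r)}n^{\lceil2\alpha\rceil-1}$.

\end{document}
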